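\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\F}_2}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
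\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Every exact rank up to the degree]{Number fields with infinitely many elliptic curves\\ of every exact rank up to the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $k\geq1$, we construct an explicit number field $K$ of degree $3^k$ such that, for every $0\leq r\leq3^k$, infinitely many pairwise nonisomorphic elliptic curves over $K$ have Mordell--Weil group $\Z^r$. Thus every nonnegative integer occurs infinitely often as an exact rank over some fixed number field. For each $n\geq1$, we also construct a number field of degree $2^{n+1}$ with infinitely many elliptic curves of rank exactly $2^n$ that have distinct $j$-invariants and are not isogenous to base changes from proper subfields. All these curves have finite Tate--Shafarevich group and satisfy the rank part of the Birch and Swinnerton-Dyer conjecture. The first construction realizes every function $\F_3^k\to\{\pm1\}$ as a pattern of root numbers of cubic twists, and then applies Smith's theorem and the $2$-converse theorem. The second rests on a nonvanishing theorem for Heegner points that is uniform in the curve.
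\end{abstract}
\maketitle

\section{Introduction}

The Mordell--Weil theorem attaches a nonnegative integer, the rank, to each elliptic curve over a number field $K$. Let $\cR(K)$ be the set of integers that are the rank of infinitely many pairwise nonisomorphic elliptic curves over $K$. To place an integer in $\cR(K)$, one needs a lower bound and an upper bound that agree for infinitely many curves. The set $\cR(K)$ has not been determined for any $K$.

Its first few elements were found recently. Koymans and Pagano \cite{KP} and Zywina \cite{Zy1} showed that $1\in\cR(K)$ for every $K$. Zywina \cite{Zy2} showed that $2\in\cR(\Q)$, and Achenjang and Woo \cite{AW} obtained rank $2$ inside a quadratic twist family. Zywina \cite{Zy3} also proved that $\{0,1,2,3,4\}\subseteq\cR(K)$ for every $K$. Savoie \cite{Sav} went beyond rank $4$ by realizing the ranks $4$ and $6$ over $\Q(i)$ with curves that do not come from $\Q$. These proofs find their points in explicit algebraic families, and each new rank calls for a new family.

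In this paper the field is allowed to depend on a bound for the rank, though not on the curve. Our first theorem shows that every rank can then be reached.

\begin{thm}\label{thm-main}
For each $k\geq1$, there is a number field $K$ of degree $3^k$ with
\[
\{0,1,2,\dots,3^k\}\subseteq\cR(K).
\]
More precisely, let $K$ be the compositum of pure cubic fields in \eqref{eq-K}. For each $0\leq r\leq3^k$, there are a positive integer $m$ and a set of squarefree integers $d>0$ of positive density such that the curves
\[
E:\qquad y^2=x^3+2m^2d^3
\]
are pairwise nonisomorphic over $K$ and satisfy
\[
E(K)\cong\Z^r,\qquad \ord_{s=1}L(E/K,s)=r,\qquad \#\Sh(E/K)<\infty.
\]
\end{thm}

To our knowledge, it was not previously known that every $r\geq0$ lies in $\cR(K)$ for some number field $K$.

The curves in Theorem~\ref{thm-main} are base changes from $\Q$ with a single $j$-invariant. Strengthening the terminology of \cite{Sav}, we call an elliptic curve over $K$ \emph{genuinely defined over $K$} if it is not $K$-isogenous to the base change of an elliptic curve over a proper subfield of $K$. Park, Poonen, Voight and Wood \cite[Section~12]{PPVW} suggest setting base changes aside when their boundedness heuristic is applied to number fields. Our second theorem shows that no bound independent of the field holds for the remaining curves, even when they are counted by $j$-invariant.

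\begin{thm}\label{thm-genuine}
For each $n\geq1$, there is a number field $K_n$ of degree $2^{n+1}$ with infinitely many genuinely defined elliptic curves of rank exactly $2^n$ and pairwise distinct $j$-invariants.

More precisely, there is an element $\delta_n\in K_n^\times$ with the following property. If $p_1\equiv51$ and $p_2\equiv43\pmod{56}$ are primes such that $p_1+16p_2$ is prime, then
\[
E':\qquad \delta_ny^2=x(x-p_1)(x+16p_2)
\]
is genuinely defined over $K_n$, and
\[
\rk E'(K_n)=\ord_{s=1}L(E'/K_n,s)=2^n,\qquad \#\Sh(E'/K_n)<\infty.
\]
\end{thm}

Neither theorem gives a new rank over $\Q$ or $\Q(i)$, and we do not obtain every rank with genuinely defined curves. The curves in Theorem~\ref{thm-genuine} have rational $j$-invariants. The proof of Theorem~\ref{thm-main} uses the rank-one $2$-converse theorem, which we cite from the preprints \cite{FW,OAI}; either one suffices. The proof of Theorem~\ref{thm-genuine} does not use it.

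Large lower bounds over fields of growing degree were already known. Anticyclotomic and multiquadratic fields $K$ with infinitely many curves of rank at least $[K:\Q]/2$ appear in \cite[Theorems~12.4.1 and~12.4.2]{PPVW}, and our constructions are modeled on those two. Some large exact ranks are also implicit in the literature. For a prime $p\equiv3\pmod8$ with $p>3$, Gross's CM curve $A(p)$ has rank equal to the class number of $\Q(\sqrt{-p})$ over its field of moduli \cite{Gro,MY}, and \cite{BFH} supplies infinitely many twists of the same rank. Those curves share one $j$-invariant, and their rank cannot be chosen freely.

For Theorem~\ref{thm-main}, we write the rank over $K$ as a sum of ranks of twists over $\Q$. By Smith's theorem \cite{Smi} and the $2$-converse theorem, a common quadratic twist makes each summand $0$ or $1$ according to its root number. This way of treating several curves at once also appears in \cite{Sim}. What remains is to arrange that exactly $r$ of the root numbers equal $-1$. For a multiquadratic field this is usually impossible, because the vector of signs lies in a Reed--Muller code (Remark~\ref{rem-RM}). For cubic twists, the local signs are indicator functions of affine hyperplanes in $\F_3^k$, and these span all $\F_2$-valued functions. Hence there is no restriction on the signs.

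For Theorem~\ref{thm-genuine}, we twist by the top step of a dihedral tower of $2$-power degree. This twist does not descend, and its rank is governed by Heegner points. Cornut and Vatsal \cite{Cor,Vat} proved that the Heegner points on a given curve are nontrivial far enough up an anticyclotomic tower. We need one layer that works for infinitely many curves. To find it, we compute the $2$-adic logarithm of the Heegner point in a Serre--Tate coordinate, as in \cite{BDP,CH}, and use a congruence modulo $2$ with the function $1/j$. Comparing $p$-adic $L$-functions or Heegner points through congruences, up to Euler factors, is an idea taken from Greenberg--Vatsal \cite{GV}, Kriz--Li \cite{KL} and Castella--Grossi--Lee--Skinner \cite{CGLS}. Prime values of linear forms keep the number of Euler factors equal to three.

Section~\ref{sec-prelim} states the results we cite and proves the lemmas on twists, sign patterns, Heegner points and genuine definition. Theorem~\ref{thm-main} is proved in Section~\ref{sec-all}, and Theorem~\ref{thm-genuine} in Section~\ref{sec-genuine}.

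\section{Twists and Heegner points}\label{sec-prelim}

\subsection{Simultaneous quadratic twists}

For an elliptic curve $E/\Q$, let $w(E)$ be its root number, $s_2(E)$ the corank of its $2^\infty$-Selmer group, and $E^{(d)}$ its quadratic twist by $d$. We use the following known results.

\begin{thm}\label{thm-inputs}
Let $E/\Q$ be an elliptic curve.
\begin{enumerate}[label=(\roman*)]
\item If $E(\Q)[2]=0$, then the nonzero integers $d$ with $s_2(E^{(d)})\geq2$ have density zero.
\item We have $(-1)^{s_2(E)}=w(E)$.
\item If $E$ has complex multiplication and $s_2(E)\leq1$, then
\[
\rk E(\Q)=\ord_{s=1}L(E,s)=s_2(E),\qquad\#\Sh(E/\Q)<\infty.
\]
\end{enumerate}
\end{thm}

Part (i) is due to Smith \cite[Theorem~1.2]{Smi}, and part (ii) to Monsky \cite{Mon}. In part (iii), the order of vanishing is determined by Burungale and Tian \cite{BT} in corank $0$ and by Fan and Wan \cite[Theorem~1.1]{FW} in corank $1$. The rest then follows from the theorems of Gross--Zagier and Kolyvagin. Part (iii) is also proved in \cite{OAI}, without the CM hypothesis.

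\begin{lem}\label{lem-simultaneous}
Let $E_1,\dots,E_h$ be CM elliptic curves over $\Q$ without rational points of order $2$. There is a set of squarefree integers $d>0$ of positive density such that, for every $i$, the group $\Sh(E_i^{(d)}/\Q)$ is finite and
\[
\rk E_i^{(d)}(\Q)=\ord_{s=1}L(E_i^{(d)},s)=\frac{1-w(E_i)}2.
\]
\end{lem}

\begin{proof}
Let $N_i$ be the conductor of $E_i$. The squarefree integers $d>1$ with $d\equiv1\pmod{8N_1\cdots N_h}$ have positive density. For such $d$, the character $\chi_d$ of $\Q(\sqrt d)$ has conductor prime to $N_i$, and
\[
w(E_i^{(d)})=\chi_d(-N_i)w(E_i)=w(E_i).
\]
By Theorem~\ref{thm-inputs}(i), after removing a set of density zero we have $s_2(E_i^{(d)})\leq1$ for all $i$. Parts (ii) and (iii) finish the proof.
\end{proof}

\subsection{\texorpdfstring{Cubic twists in the $j=0$ family}{Cubic twists in the j=0 family}}

For $b\in\Q^\times$, let
\[
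C_b:\quad y^2=x^3+b.
\]
The curves $C_b$ and $C_{b'}$ are isomorphic over a field $K\supseteq\Q$ exactly when $b/b'\in(K^\times)^6$. In particular, $C_b^{(d)}\cong C_{bd^3}$, and $C_{ba^2}$ is a cubic twist of $C_b$ that depends only on $a$ modulo cubes.

Let $a_1,\dots,a_k$ be positive integers that are independent in $\Q^\times/(\Q^\times)^3$. For $v\in\F_3^k$, write $a^v=\prod_ia_i^{v_i}$, where the exponents are lifted to $\{0,1,2\}$.

\begin{lem}\label{lem-restriction}
The field $K=\Q(\sqrt[3]{a_1},\dots,\sqrt[3]{a_k})$ has degree $3^k$, and $\Res_{K/\Q}C_b$ is isogenous to $\prod_{v\in\F_3^k}C_{b(a^v)^2}$. Consequently, the rank and the analytic rank of $C_b$ over $K$ are the sums of those of the factors over $\Q$. Moreover, $\Sh(C_b/K)$ is finite if every factor has finite Tate--Shafarevich group.
\end{lem}

\begin{proof}
Let $F_0=\Q(\sqrt{-3})$. The $a_i$ stay independent modulo cubes in the quadratic field $F_0$. By Kummer theory, $KF_0/F_0$ is abelian of degree $3^k$, and its characters are the cubic Kummer characters $\chi_v$ of the $a^v$. In particular, $[K:\Q]=3^k$.

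Over $\Qbar_\ell$, the Tate module of $C_b$ is $\Ind_{F_0}^\Q\psi$ for a character $\psi$ of $\Gal(\Qbar/F_0)$. The Tate module of the Weil restriction is therefore
\[
\Ind_{F_0}^\Q\psi\otimes\Ind_K^\Q\mathbf 1
\cong\Ind_{F_0}^\Q\bigl(\psi\otimes\Ind_{KF_0}^{F_0}\mathbf 1\bigr)
\cong\bigoplus_{v\in\F_3^k}\Ind_{F_0}^\Q(\psi\chi_v).
\]
Up to replacing $v$ by $-v$, the summands are the Tate modules of the cubic twists $C_{b(a^v)^2}$. Faltings's theorem gives the isogeny. Ranks, $L$-functions and finiteness of $\Sh$ are preserved by Weil restriction and by isogeny \cite{Mil}.
\end{proof}

\begin{lem}\label{lem-root}
Let $m$ be a positive integer all of whose prime factors are congruent to $8$ modulo $9$. Then
\[
w(C_{2m^2})=w(C_2)\cdot(-1)^{\#\{p\,:\,3\nmid\ord_p(m)\}}.
\]
\end{lem}

\begin{proof}
Since $m$ is odd and $m\equiv\pm1\pmod9$, it is a cube in $\R$, $\Q_2$ and $\Q_3$. The two curves are thus isomorphic over these fields and have the same local root numbers there.

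Let $p\geq5$. The curve $C_2$ has good reduction at $p$, and so does $C_{2m^2}$ if $3\mid\ord_p(m)$. Otherwise $C_{2m^2}$ has potentially good reduction, and its discriminant has valuation $4$ or $8$ modulo $12$. Its local root number is then $\left(\frac{-3}p\right)=-1$ by \cite[Proposition~2]{Roh}.
\end{proof}

\subsection{Sign patterns}

Let $\Lambda$ contain one form from each pair $\pm\lambda$ of nonzero linear forms on $\F_3^k$. Define $\nu:\F_3\to\F_2$ by $\nu(0)=0$ and $\nu(\pm1)=1$.

\begin{lem}\label{lem-patterns}
For every function $\epsilon:\F_3^k\to\F_2$, there are $c_0\in\F_3$ and $c_\lambda,c'_\lambda\in\F_3$, for $\lambda\in\Lambda$, such that
\begin{equation}\label{eq-pattern}
\epsilon(v)=\nu(c_0)+\sum_{\lambda\in\Lambda}\Bigl(\nu(\lambda(v)+c_\lambda)+\nu(\lambda(v)+c'_\lambda)\Bigr)
\qquad\text{for all }v\in\F_3^k.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega$ generate $\F_4^\times$. Since $3^k$ is odd, Fourier inversion over $\F_4$ gives a unique expansion
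\[
\epsilon(v)=\sum_\lambda\gamma_\lambda\omega^{\lambda(v)},\qquad\gamma_\lambda\in\F_4,
\]
where $\lambda$ runs over all linear forms. From $\epsilon^2=\epsilon$ we get $\gamma_{-\lambda}=\gamma_\lambda^2$. Hence $\gamma_0\in\F_2$ and
\[
\epsilon(v)=\gamma_0+\sum_{\lambda\in\Lambda}\epsilon_\lambda(\lambda(v)),
\qquad\text{where}\quad
\epsilon_\lambda(y)=\operatorname{Tr}_{\F_4/\F_2}(\gamma_\lambda\omega^y).
\]
The three values of $\epsilon_\lambda$ sum to zero, so its support has $0$ or $2$ elements. In the first case, take $c_\lambda=c'_\lambda=0$. In the second, choose $c_\lambda,c'_\lambda$ so that the support is $\{-c_\lambda,-c'_\lambda\}$. In both cases $\epsilon_\lambda(y)=\nu(y+c_\lambda)+\nu(y+c'_\lambda)$. Finally, choose $c_0$ with $\nu(c_0)=\gamma_0$.
\end{proof}

\begin{rem}\label{rem-RM}
Quadratic twists do not have this flexibility. Let $E/\Q$ be any elliptic curve, and let $d$ range over a subgroup $\F_2^k\subset\Q^\times/(\Q^\times)^2$. Each completion of $\Q$ has at most eight squareclasses, so each local root number of $E^{(d)}$ depends on at most three linear forms in $d$. Written additively, $d\mapsto w(E^{(d)})$ is therefore a word of the Reed--Muller code $\mathrm{RM}(3,k)$. For $k\geq3$, the number of signs $-1$ is either zero or at least $2^{k-3}$.
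\end{rem}

\subsection{Heegner points}\label{subsec-heegner}

Let $F=\Q(\sqrt{-7})$, with ring of integers $\cO$. The class number is $1$, the units are $\pm1$, and $2$ splits. For $e\geq3$, the ring class field $H_e$ of conductor $2^e$ thus has degree $2^{e-1}$ over $F$. It is Galois over $\Q$, and complex conjugation acts on $\Gal(H_e/F)$ by inversion.

Let $E/\Q$ be an elliptic curve whose conductor $N=p_1\cdots p_h$ is a product of distinct odd primes that split in $F$. Being semistable, $E$ has no complex multiplication. Let $f=\sum a_mq^m$ be its newform, and let $\varphi:X_0(N)\to E$ be a modular parametrization with $\varphi(\infty)=0$. If $x\in X_0(N)(H_e)$ is a Heegner point of conductor $2^e$ and $\xi$ is a character of $\Gal(H_e/F)$, set
\[
P_\xi=\sum_{\sigma\in\Gal(H_e/F)}\varphi(\sigma x)\otimes\xi(\sigma)^{-1}\in E(H_e)\otimes\Qbar.
\]

\begin{thm}\label{thm-GZK}
If $P_\xi\neq0$, then the following hold.
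\begin{enumerate}[label=(\roman*)]
\item The $\xi$-eigenspace of $E(H_e)\otimes\Qbar$ has dimension $1$.
\item The $\xi$-eigenspace of $\Sh(E/H_e)\otimes\Z[\xi]$ is finite.
\item The function $L(E/F,\xi,s)$ has a simple zero at $s=1$.
\end{enumerate}
\end{thm}

Part (i) is due to Bertolini and Darmon \cite{BD}, and part (ii) to Nekov\'a\v r \cite{Nek}. Part (iii) follows from the Gross--Zagier formula for ring class characters \cite[Theorem~1.1]{CST}.

\subsection{Serre--Tate coordinates}\label{subsec-ST}

Fix an embedding $\Qbar\subset\C_2$, and let $W\subset\C_2$ be the ring of Witt vectors of $\Fbar$. Let $A_0/\Fbar$ be the reduction of the curve with CM by $\cO$, which has $j$-invariant $-3375$. Then $A_0$ is ordinary, $j(A_0)=1$ and $\End(A_0)=\cO$. Let $\iota:\cO\to\Z_2$ give the action on the Tate module $T_2A_0(\Fbar)\cong\Z_2$.

By the Serre--Tate theorem \cite[Theorem~2.1]{Katz}, the universal deformation ring of $A_0$ is $W[[t-1]]$ for a parameter $t$ with the following property. If $A_t$ denotes the deformation with parameter $t$, then $\alpha\in\cO$ lifts to a homomorphism $A_t\to A_{t'}$ if and only if
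\begin{equation}\label{eq-lifting}
t^{\iota(\overline\alpha)}=(t')^{\iota(\alpha)}.
\end{equation}

Write $p_i=\pi_i\overline\pi_i$ in $\cO$, and consider the point $(A_0,A_0[\pi_1\cdots\pi_h])$ of $X_0(N)(\Fbar)$. Since $N$ is odd and $\operatorname{Aut}(A_0)=\{\pm1\}$, the completed local ring of $X_0(N)_W$ at this point is $W[[t-1]]$. The same holds for the $j$-line. We write $x(t)$ for the point with parameter $t$, where $|t-1|<1$. By \eqref{eq-lifting}, the quotient of $A_t$ by the lift of $A_0[\pi_i]$ has parameter $t^{u_i}$, where
\begin{equation}\label{eq-u}
u_i=\frac{\iota(\overline\pi_i)}{\iota(\pi_i)}=\frac{p_i}{\iota(\pi_i)^2}\equiv p_i\pmod8.
\end{equation}

Let $\zeta$ be a primitive $2^e$-th root of unity. By \eqref{eq-lifting},
\[
\End(A_\zeta)=\{\alpha\in\cO:\iota(\alpha)\equiv\iota(\overline\alpha)\ (\mathrm{mod}\ 2^e)\}=\Z+2^e\cO.
\]
The quotient $A_{\zeta^{u_1\cdots u_h}}$ has the same endomorphism ring, so $x(\zeta)$ is a Heegner point of conductor $2^e$. We use it to define $P_\xi$.

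A continuous automorphism of $\C_2$ over $W$ that sends $\zeta$ to $\zeta^b$ fixes $F$ and sends $x(\zeta)$ to $x(\zeta^b)$. Every odd $b$ occurs, and the resulting $2^{e-1}$ points have distinct $j$-invariants. Since $H_e=F(j(A_\zeta))$, we obtain an isomorphism
\begin{equation}\label{eq-galois}
(\Z/2^e\Z)^\times\xrightarrow{\ \sim\ }\Gal(H_e/F),\qquad b\longmapsto\sigma_b,
\qquad\text{with}\quad\sigma_bx(\zeta)=x(\zeta^b).
\end{equation}
It does not depend on $N$. We use it to regard each $\xi$ as a character of $\Z_2^\times$.

For $B=W$ or $\Fbar$, the transform $\mu\mapsto\int_{\Z_2}t^a\,d\mu(a)$ identifies the $B$-valued measures on $\Z_2$ with $B[[t-1]]$. The operator $t\,d/dt$ corresponds to multiplication by $a$. By the $q$-expansion principle, $\omega_f=f\,dq/q$ is a regular differential on $X_0(N)_W$. Hence there is a $W$-valued measure $\mu_f$ such that, on our disc,
\begin{equation}\label{eq-muf}
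\omega_f=g(t)\frac{dt}t,\qquad g(t)=\int_{\Z_2}t^a\,d\mu_f(a).
\end{equation}

\begin{lem}\label{lem-log}
Let $\xi$ be a primitive character modulo $2^e$. If
\[
\int_{\Z_2^\times}\xi(a)a^{-1}\,d\mu_f(a)\neq0,
\]
then $P_\xi\neq0$.
\end{lem}

\begin{proof}
Let $\log_E:E(\Qbar)\to\C_2$ be the $2$-adic logarithm attached to the invariant differential that pulls back to $\omega_f$. Let $\Phi$ be the power series in $t-1$ with $\Phi(1)=0$ and $d\Phi=\omega_f$. It converges for $|t-1|<1$. Since $E$ has good reduction at $2$, the map $\varphi$ sends our disc into one residue disc of $E$. Therefore
\[
\log_E\varphi(x(t))=\log_E\varphi(x(1))+\Phi(t).
\]
Extending $\log_E$ linearly and using \eqref{eq-galois}, we get
\[
\log_EP_\xi=\sum_{b\in(\Z/2^e\Z)^\times}\xi(b)^{-1}\Phi(\zeta^b).
\]

The disc is stable under $t\mapsto-t$. Set
\[
G(t)=\int_{\Z_2^\times}a^{-1}t^a\,d\mu_f(a).
\]
Applying $t\,d/dt$ to either $2G(t)$ or $\Phi(t)-\Phi(-t)$ gives $g(t)-g(-t)$. The two functions thus differ by a constant. Both are odd, so they are equal.

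Multiplying $b$ by $1+2^{e-1}$ changes the signs of both $\zeta^b$ and $\xi(b)$. It follows that
\[
\log_EP_\xi=\sum_b\xi(b)^{-1}G(\zeta^b)
=\Bigl(\sum_b\xi(b)^{-1}\zeta^b\Bigr)\int_{\Z_2^\times}\xi(a)a^{-1}\,d\mu_f(a).
\]
The Gauss sum is nonzero because $\xi$ is primitive.
\end{proof}

\subsection{A criterion for genuine definition}

\begin{lem}\label{lem-genuine}
Let $E/\Q$ be an elliptic curve without complex multiplication, let $K$ be a number field, and let $\chi:\Gal(\Qbar/K)\to\{\pm1\}$ be a character. Suppose that $\chi$ does not extend to a character $\Gal(\Qbar/K')\to\{\pm1\}$ for any proper subfield $K'\subset K$. Then the twist $E^\chi$ is genuinely defined over $K$.
\end{lem}

\begin{proof}
Suppose that $E^\chi$ is $K$-isogenous to the base change of $E_1/K'$. The group $\Hom_{\Qbar}(E,E_1)$ is infinite cyclic, so $\Gal(\Qbar/K')$ acts on it through a character with values in $\{\pm1\}$. The subgroup $\Gal(\Qbar/K)$ acts by $\chi$ on the nonzero element $E\cong E^\chi\to E_1$. Hence this character extends $\chi$, and $K'=K$.
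\end{proof}

\section{\texorpdfstring{All ranks up to $3^k$}{All ranks up to 3\^{}k}}\label{sec-all}

We first define the field. Choose $3^k$ distinct primes congruent to $8$ modulo $9$, and label them
\[
\ell_0\qquad\text{and}\qquad\ell_\lambda,\ \ell'_\lambda\quad(\lambda\in\Lambda).
\]
Write $\lambda(v)=\sum_i\lambda_iv_i$ with $\lambda_i\in\{0,1,2\}$, and set
\begin{equation}\label{eq-K}
a_i=\prod_{\lambda\in\Lambda}(\ell_\lambda\ell'_\lambda)^{\lambda_i},
\qquad
K=\Q(\sqrt[3]{a_1},\dots,\sqrt[3]{a_k}).
\end{equation}
The valuations of $a^v$ at $\ell_\lambda$ and at $\ell'_\lambda$ are congruent to $\lambda(v)$ modulo $3$. If $v\neq0$, then some $\lambda(v)$ is nonzero, so the $a_i$ are independent modulo cubes. Thus $[K:\Q]=3^k$. For $k=1$, one may take $K=\Q(\sqrt[3]{17\cdot53})$.

\begin{prop}\label{prop-signs}
For every subset $S\subseteq\F_3^k$, there is an odd positive integer $m$ such that
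\[
w\bigl(C_{2(ma^v)^2}\bigr)=-1\quad\Longleftrightarrow\quad v\in S.
\]
\end{prop}

\begin{proof}
Define $\epsilon:\F_3^k\to\F_2$ by requiring that $w(C_2)(-1)^{\epsilon(v)}=-1$ exactly for $v\in S$. Take $c_0,c_\lambda,c'_\lambda$ from Lemma~\ref{lem-patterns}, lift them to $\{0,1,2\}$, and set
\[
m=\ell_0^{c_0}\prod_{\lambda\in\Lambda}\ell_\lambda^{c_\lambda}(\ell'_\lambda)^{c'_\lambda}.
\]
Modulo $3$, the valuations of $ma^v$ at $\ell_0$, $\ell_\lambda$ and $\ell'_\lambda$ are $c_0$, $\lambda(v)+c_\lambda$ and $\lambda(v)+c'_\lambda$. By \eqref{eq-pattern}, the number of these that are nonzero has parity $\epsilon(v)$. The result now follows from Lemma~\ref{lem-root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose $S\subseteq\F_3^k$ with $r$ elements, and take $m$ from Proposition~\ref{prop-signs}. The $3^k$ curves $E_v=C_{2(ma^v)^2}$ have complex multiplication. They have no rational point of order $2$, since $2(ma^v)^2$ has $2$-adic valuation $1$ and so is not a cube. Let $d$ lie in the set that Lemma~\ref{lem-simultaneous} provides for these curves. Its proof shows that $d$ is odd.

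Let $E=C_{2m^2d^3}$. By Lemma~\ref{lem-restriction}, $\Res_{K/\Q}E$ is isogenous to $\prod_vE_v^{(d)}$. Each factor has finite Tate--Shafarevich group, and its rank and analytic rank are $1$ for $v\in S$ and $0$ otherwise. Hence $\Sh(E/K)$ is finite and
\[
\rk E(K)=\ord_{s=1}L(E/K,s)=\#S=r.
\]

To determine the torsion, let $\mathfrak p$ be a prime of $K$ above $2$. It is unramified because the $a_i$ are odd, so $2m^2d^3$ is a uniformizer at $\mathfrak p$. This element is not a cube, so $E(K)[2]=0$. By Tate's algorithm, $E$ has reduction of type $\mathrm{II}$ at $\mathfrak p$. Thus $E(K_{\mathfrak p})$ is a pro-$2$ group and has no nonzero point of odd order. We conclude that $E(K)\cong\Z^r$.

Finally, if $d$ and $d'$ give isomorphic curves over $K$, then $(d/d')^3$ is a sixth power in $K$, so $d/d'$ is a square in $K$. Since $[K:\Q]$ is odd and $d,d'$ are squarefree, this forces $d=d'$.
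\end{proof}

\begin{rem}
Over $K(\sqrt{-3})$ the complex multiplication is defined, so every curve with $j=0$ has even rank, as in the setting of \cite{Sav}. Since $C_b$ is isogenous to its twist by $-3$, the curves above have rank $2r$ over this field. Thus every even integer up to its degree occurs infinitely often in the $j=0$ family.
\end{rem}

\section{\texorpdfstring{Rank $2^n$}{Rank 2\^{}n}}\label{sec-genuine}

We keep the notation of Subsections~\ref{subsec-heegner} and~\ref{subsec-ST}, and assume in addition that
\begin{equation}\label{eq-hyp}
E(\Q)[2]\neq0\qquad\text{and}\qquad p_i\equiv\pm3\pmod8\quad\text{for }1\leq i\leq h.
\end{equation}
By \eqref{eq-u}, each $u_i$ then generates $\Z_2^\times/\{\pm1\}$ topologically. For $d\mid N$, put $u(d)=\prod_{p_i\mid d}u_i$.

Let $J(t)\in\Fbar[[t-1]]$ be the expansion of $1/j$ modulo $2$, and let $\mu_J$ be the corresponding measure. It does not depend on $E$, and its total mass is $J(1)=1$. The next lemma describes the restriction of $\mu_f$ to $\Z_2^\times$ modulo $2$ in terms of $\mu_J$.

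\begin{lem}\label{lem-congruence}
Assume \eqref{eq-hyp}. Then $\mu_J$ is supported on $\Z_2^\times$, and
\[
\int_{\Z_2^\times}t^a\,d\mu_f(a)\equiv\sum_{d\mid N}J(t^{u(d)})\pmod2.
\]
\end{lem}

\begin{proof}
We work in the function field of the irreducible curve $X_0(N)_{\Fbar}$. It embeds in $\Fbar((q))$ by expansion at the cusp $\infty$, and in $\Fbar((t-1))$ by expansion at our ordinary point. For $d\mid N$, let $J_d$ be the function $(A,C)\mapsto1/j(A/C[d])$. Its $t$-expansion is $J(t^{u(d)})$. We have $1/j=\Delta/E_4^3$, together with the classical congruences
\[
E_4\equiv1,\qquad\Delta\equiv\sum_{m\geq1\text{ odd}}q^{m^2}\pmod2.
\]
Hence the $q$-expansion of $J_d$ is $\sum_{m\text{ odd}}q^{dm^2}$.

All exponents in this series are odd, so $dJ_d/J_d=dq/q$ for every $d$. Call this nonzero rational differential $\eta$. Define a derivation $\theta$ of the function field by $d\phi=\theta(\phi)\eta$. On $q$-expansions, $\theta=q\,d/dq$. In particular, $\theta^2=\theta$ and $\theta J_d=J_d$.

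We claim that $\eta=dt/t$. Write $\eta=\beta(t)\,dt/t$. Since $J(t)$ is a unit, $\beta\in\Fbar[[t-1]]$. The equality $dJ_{p_1}/J_{p_1}=dJ_1/J_1$ gives $\beta(t^{u_1})=\beta(t)$, because $u_1$ is odd. If $\beta$ were not constant, then $\Fbar((t-1))$ would be a finite extension of $\Fbar((\beta-\beta(1)))$, and the automorphism $t\mapsto t^{u_1}$ would have finite order. But $u_1$ has infinite order in $\Z_2^\times$. So $\beta$ is a nonzero constant, and $t\,d/dt=\beta\theta$ on the function field. Both $t\,d/dt$ and $\theta$ are idempotent, so $\beta=1$. This proves the claim.

It follows that $\theta=t\,d/dt$ acts on $\Fbar$-valued measures as multiplication by $a$ modulo $2$, that is, as restriction to $\Z_2^\times$. The identity $\theta J_1=J_1$ now gives the first assertion.

Write the reduction of $\omega_f$ as $\phi\eta$. The function $\phi$ has $q$-expansion $f$ and $t$-expansion $g$, both taken modulo $2$. For a prime $\ell\nmid2N$, the coefficient $a_\ell$ is even, since $E$ has a rational point of order $2$. The Hecke recursion then shows that $a_{\ell^c}$ is odd exactly when $c$ is even. On the other hand, $a_{p_i^c}=\pm1$ for all $c$. So for odd $m$, the coefficient $a_m$ is odd exactly when $m$ is a square times a divisor of $N$, and this divisor is unique. Comparing $q$-expansions gives
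\[
\theta\phi=\sum_{m\text{ odd}}a_mq^m=\sum_{d\mid N}J_d.
\]
The $t$-expansion of this identity is the second assertion.
\end{proof}

\begin{prop}\label{prop-uniform}
Assume \eqref{eq-hyp}, and suppose that $2^{e-3}>h$. Then $P_\xi\neq0$ for every primitive character $\xi$ modulo $2^e$ with $\xi(-1)=1$.
\end{prop}

\begin{proof}
The series $J(t^u)$ is the transform of the image of $\mu_J$ under $a\mapsto ua$. Since $a^{-1}\equiv1\pmod2$ on $\Z_2^\times$, Lemma~\ref{lem-congruence} gives the following equality in $W[\xi]/2W[\xi]$:
\[
\int_{\Z_2^\times}\xi(a)a^{-1}\,d\mu_f(a)
=\prod_{i=1}^h\bigl(1+\xi(u_i)\bigr)\cdot\int_{\Z_2^\times}\xi\,d\mu_J.
\]
The values of $\xi$ are roots of unity of $2$-power order. Modulo the maximal ideal, the last integral is therefore the total mass of $\mu_J$, so it is a unit.

The character $\xi$ has order $2^{e-2}$, and $u_i$ generates $\Z_2^\times/\{\pm1\}$. Hence $\xi(u_i)$ is a primitive $2^{e-2}$-th root of unity. Here $e\geq4$, so $1+\xi(u_i)$ has valuation $2^{-(e-3)}$, where $2$ has valuation $1$. The product has valuation $h/2^{e-3}<1$. Thus the integral on the left is nonzero modulo $2$, and Lemma~\ref{lem-log} applies.
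\end{proof}

We now define the field. Fix $n\geq1$ and set $e=n+4$. Let $M\subset H_e$ be the fixed field of $\sigma_{-1}$. Then $\Gal(M/F)$ is cyclic of order $2^{n+2}$, and $D=\Gal(M/\Q)$ is dihedral of order $2^{n+3}$. Let $z$ be the involution in $\Gal(M/F)$, which is central in $D$, and let $\tau\in D$ be a complex conjugation. Set
\[
K_n=M^{\langle z,\tau\rangle},\qquad M^{\langle\tau\rangle}=K_n(\sqrt{\delta_n}).
\]
Then $[K_n:\Q]=2^{n+1}$. The character $\chi$ of $K_n(\sqrt{\delta_n})/K_n$ satisfies $\chi(z)=-1$ and $\chi(\tau)=1$. None of these objects depends on $E$.

\begin{prop}\label{prop-family}
Assume \eqref{eq-hyp}, and suppose that $h<2^{n+1}$. Then $E^\chi$ is genuinely defined over $K_n$, and
\[
\rk E^\chi(K_n)=\ord_{s=1}L(E^\chi/K_n,s)=2^n,\qquad\#\Sh(E^\chi/K_n)<\infty.
\]
\end{prop}

\begin{proof}
Let $\Xi$ be the set of characters $\xi$ of $\Gal(M/F)$ with $\xi(z)=-1$. These are the $2^{n+1}$ faithful characters. Under \eqref{eq-galois}, they are the even primitive characters modulo $2^e$. By Proposition~\ref{prop-uniform}, Theorem~\ref{thm-GZK} applies to all of them.

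By part (i), the subspace of $E(M)\otimes\Qbar$ on which $z=-1$ is a direct sum of lines indexed by $\Xi$. The involution $\tau$ exchanges the lines indexed by $\xi$ and $\xi^{-1}$, and $\xi\neq\xi^{-1}$. Therefore
\[
\rk E^\chi(K_n)=\dim\,(E(M)\otimes\Qbar)^{z=-1,\ \tau=1}=2^n.
\]

By Frobenius reciprocity, $\Ind_{\langle z,\tau\rangle}^D\chi$ is the sum of the $2^n$ representations $\Ind_{\Gal(M/F)}^D\xi$, one for each pair $\{\xi,\xi^{-1}\}\subset\Xi$. Hence
\[
L(E^\chi/K_n,s)=\prod_{\{\xi,\xi^{-1}\}}L(E/F,\xi,s),
\]
and part (iii) gives the order of vanishing.

Restriction maps $\Sh(E^\chi/K_n)$ to the subgroup of $\Sh(E/H_e)$ on which $\sigma_{-1}=1$ and $z=-1$, and its kernel is killed by $[H_e:K_n]$. After tensoring with the ring generated by the values of the $\xi$, multiplication by $2^{n+2}$ sends this subgroup into the sum of the $\xi$-eigenspaces for $\xi\in\Xi$. These are finite by part (ii). So $\Sh(E^\chi/K_n)$ has finite exponent, and it is finite by the finiteness of Selmer groups.

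Finally, suppose that $\chi$ extends to a character $\chi':\Gal(\Qbar/K')\to\{\pm1\}$ for a proper subfield $K'\subset K_n$. Then $\chi'$ factors through $D'=\Gal(M/K')$, which has order at least $8$. The cyclic group $D'\cap\Gal(M/F)$ thus has order at least $4$, so $z$ is a square in $D'$. This contradicts $\chi'(z)=-1$. By Lemma~\ref{lem-genuine}, $E^\chi$ is genuinely defined over $K_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-genuine}]
Let $p_1,p_2$ be as in the theorem, and put $p_3=p_1+16p_2$. Then
\[
(p_1,p_2,p_3)\equiv(51,43,11)\pmod{56}.
\]
The three primes are distinct and congruent to $3$ modulo $8$. Modulo $7$ they are $2$, $1$ and $4$, so they split in $F$. The curve
\[
E:\quad y^2=x(x-p_1)(x+16p_2)
\]
has rational points of order $2$. It has the integral model
\[
y^2+xy=x^3+\frac{16p_2-p_1-1}4\,x^2-p_1p_2\,x,
\]
with discriminant $(p_1p_2p_3)^2$ and $c_4=p_1^2+16p_1p_2+256p_2^2$. No $p_i$ divides $c_4$. Hence $E$ has conductor $N=p_1p_2p_3$, and $j(E)$ has denominator $N^2$. Since $h=3<2^{n+1}$, Proposition~\ref{prop-family} gives the stated properties of $E'=E^\chi$.

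It remains to find infinitely many such triples. Consider the forms
\[
56X+51,\qquad56Y+43,\qquad56(X+16Y)+739.
\]
Their linear parts are pairwise independent, and their values are prime to $14$. For a prime $\ell\nmid14$, the first two forms take arbitrary values $\alpha,\beta$ modulo $\ell$. Since $\ell\geq3$, we can arrange that $\alpha\beta(\alpha+16\beta)\neq0$, so there is no local obstruction. The system has complexity one. By the circle method (see \cite[Section~1]{GT}), the three forms are therefore simultaneously prime for infinitely many pairs of positive integers $(X,Y)$. The denominator of $j(E')=j(E)$ determines the triple, so the resulting curves have pairwise distinct $j$-invariants.
\end{proof}

\end{document}
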